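# The quasiminimal group configuration theorem via dilatations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hyttinen and Kangas proved that a group configuration in a quasiminimal class yields a Galois definable group of rank one. We give a short proof by incidence geometry. The configuration produces a set in which any two independent members have a "direction", and the group consists of the germs of direction-preserving permutations. The construction uses no Lascar types, canonical bases or group chunks, and works in every infinite-dimensional homogeneous pregeometry.

## 1. Introduction

Let $\mathbb M$ be the monster model of a quasiminimal class [BHHKK, HK]. Six finite tuples $a,b,c,x,y,z$ form a *strict bounded partial quadrangle* over a finite set $A$ if, over $A$, each has $U$-rank 1, the four triples

$$abc,\qquad axy,\qquad byz,\qquad cxz$$

have $U$-rank 2, and all other triples have $U$-rank 3. A group is *Galois definable* over $B$ if its domain and multiplication are invariant under $\operatorname{Aut}(\mathbb M/B)$. Its *generic* elements are those of maximal $U$-rank over $B$. The definitions of $U$-rank and $\mathbb M^{eq}$ are recalled in Section 3.

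**Theorem A.** *Suppose that tuples $a,b,c,x,y,z$ from $\mathbb M$ form a strict bounded partial quadrangle over a finite set $A\subset\mathbb M$. Then there is a group in $\mathbb M^{eq}$, Galois definable over $Aabc$, whose generic elements have $U$-rank 1.*

### Previous results

The group configuration theorem for stable first-order theories is due to Hrushovski [Hr]; see [Pi, Chapter 5] or [Ba]. The quasiminimal version is the main theorem of Hyttinen and Kangas [HK, Section 3], and also appears in [K1]. They assume in addition that the type of the quadrangle over $A$ is stationary, and obtain a group in $(\mathbb M^{eq})^{eq}$ over some finite set. Kangas [K2] extends their argument to two-dimensional configurations.

Their proof first develops an independence calculus based on Lascar types, transfers it to imaginaries, and constructs canonical bases. It then follows Hrushovski's three steps:

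1. Modify the configuration to make two of its members interdefinable over a third.
2. Show that a composite of two of the resulting germs is independent of each factor.
3. Show that these composites generate a group in two steps.

Later work in other settings retains this scheme. Wang [Wa] adapts it to generically stable types, and O'Gorman [OG] generalizes its group chunk step. I know of no other proof for quasiminimal classes.

### What is new

We define the group as a group of symmetries, so closure under products and inverses is automatic. It remains to show that a symmetry is determined by two of its values, and that enough symmetries exist. The first holds because two distinct lines meet in at most one point. The second follows from Desargues' theorem and homogeneity.

This gives Theorem A, which contains the Hyttinen–Kangas theorem, removes its stationarity hypothesis, and specifies the parameters. The construction (Theorem B) needs no countability or stability assumption. Section 3 translates it into the language of [HK], without using any result of that paper. As in the statement of [HK], we do not assert that the group is connected or that the six tuples are interbounded with group elements.

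### Sources of the ideas

The model for the construction is Artin's treatment of dilatations of an affine plane [Ar, Chapter II]. Lemma 1 is a version of the three-lines lemma of Ingleton and Main [IM], which Lindström [Li] applied to Desargues configurations in algebraic matroids. Its proof uses the standard device of moving an element into the base by an automorphism. Germs, and the use of pairs of points to obtain single-valued maps, occur in Hrushovski's proof as adapted in [HK]. Permutations that agree locally with automorphisms, like the one in Step 4 below, are used in [HLS].

## 2. The construction

Let $(M,\operatorname{cl})$ be an infinite-dimensional pregeometry and $\Gamma$ a group of automorphisms of it. Write $\Gamma_X$ for the pointwise stabilizer of $X\subseteq M$. A *flat* is a closed set of finite dimension. Our only assumption is homogeneity:

**(H)** For every flat $F$, the group $\Gamma_F$ is transitive on $M\setminus F$.

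By induction, $\Gamma_F$ is then transitive on the $n$-tuples independent over $F$, for each $n$.

A *quadrangle* over $A$ consists of six elements of $M$ satisfying the conditions in Section 1, with dimension in place of $U$-rank. Any two of the six are independent over $A$. Hence, in each of the four listed triples, any two members span the third over $A$.

**Theorem B.** *Assume (H). Let $(a,b,c,x,y,z)$ be a quadrangle over a finite set $A$, and put $B=A\cup\{a,b,c\}$. There are a group $G$ on which $\Gamma_B$ acts by automorphisms, a $\Gamma_B$-invariant set $T\subseteq M^8$, and a $\Gamma_B$-equivariant surjection $\pi:T\to G$ with the following property. Call $s\in T$ a code for $\pi(s)$. Then for every infinite-dimensional closed set $N$ with $B\subseteq N\subsetneq M$:*

*(i) every element of $G$ has a code $s$ with $\dim(s/N)\le 1$;*

*(ii) some element of $G$ has no code in $N^8$.*

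### Step 1. Vertices and directions

Keep $a,b,c$ fixed, and call a triple $(x,y,z)$ a *completion* if $(a,b,c,x,y,z)$ is a quadrangle over $A$. Write $\operatorname{cl}_A(X)=\operatorname{cl}(A\cup X)$.

**Lemma 1.** *If $(x,y,z)$ and $(x',y',z')$ are completions and $x,x'$ are independent over $B$, then*

$$\operatorname{cl}_A(b,x,x')\cap\operatorname{cl}_A(b,y,y')\ne\operatorname{cl}_A(b).$$

*Proof.* The statement holds with $z$ in place of $b$. Indeed,

$$z'\in\operatorname{cl}_A(c,x')\subseteq\operatorname{cl}_A(z,x,x'),\qquad z'\in\operatorname{cl}_A(b,y')\subseteq\operatorname{cl}_A(z,y,y'),$$

and $z'\notin\operatorname{cl}_A(z)$, since otherwise $x'\in\operatorname{cl}_A(c,z)=\operatorname{cl}_A(c,x)$.

The flat $P=\operatorname{cl}_A(a,x,x')$ contains $y$ and $y'$. It omits $b$, since $a,b,x,x'$ are independent over $A$. It therefore omits $z$, since $b\in\operatorname{cl}_A(y,z)$. Now apply an element of $\Gamma_P$ taking $z$ to $b$. ∎

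For the rest of this section we work over $A\cup\{b\}$. Put $\langle X\rangle=\operatorname{cl}(A\cup\{b\}\cup X)$. *Points*, *lines* and *planes* are the flats $\langle X\rangle$ of dimension 1, 2 and 3 over $A\cup\{b\}$. Let $o$ be the point $\langle a\rangle=\operatorname{cl}(B)$, and let

$$V=\{(\langle x\rangle,\langle y\rangle):(x,y,z)\text{ is a completion}\}.$$

We call the members of $V$ *vertices*. A vertex *lies in* a closed set if both its coordinates do.

For a vertex $u=(u_0,u_1)$, the quadrangle conditions say that $o,u_0,u_1$ are three distinct collinear points. So $\langle F,u\rangle=\langle F,u_0\rangle=\langle F,u_1\rangle$ for every closed $F\supseteq o$. Vertices are *independent over* such an $F$ if their first coordinates (equivalently, their second coordinates) are. *Independent vertices* means vertices independent over $o$.

The set $V$ is nonempty and $\Gamma_B$-invariant. By (H), every point other than $o$ is the first coordinate of a vertex. Hence any $N$ as in Theorem B contains arbitrarily many vertices independent over any given flat $F\supseteq o$.

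Let $u,v$ be independent vertices. Neither of the lines $\langle u_0,v_0\rangle$ and $\langle u_1,v_1\rangle$ contains $o$. So the first contains neither $u_1$ nor $v_1$, and the second contains neither $u_0$ nor $v_0$. By Lemma 1, their intersection is a point. We call it the *direction*

$$d(u,v)=d(v,u)=\langle u_0,v_0\rangle\cap\langle u_1,v_1\rangle .$$

The map $d$ is $\Gamma_B$-equivariant. Since $d(u,v)$ differs from $u_0$ and $u_1$,

$$\langle u_i,d(u,v)\rangle=\langle u_i,v_i\rangle\quad(i=0,1),\qquad\text{and so}\qquad\langle o,u,d(u,v)\rangle=\langle o,u,v\rangle. \tag{1}$$

*Example.* Let $M$ be a vector space over a field $k$, with $A=\emptyset$. We are working in $W=M/kb$. The vertices are the pairs $(kw,k(w+a))$ with $w\in W\setminus ka$, and the direction between $w$ and $w'$ is $k(w-w')$. The maps $w\mapsto\lambda w+m$, with $\lambda\ne0$, preserve directions.

### Step 2. Two incidence facts

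**Lemma 2.** *Let $u,v,w$ be independent vertices. Then:*

*(a) $w_i=\langle u_i,d(u,w)\rangle\cap\langle v_i,d(v,w)\rangle$ for $i=0,1$;*

*(b) (Desargues) $d(v,w)\subseteq\langle d(u,v),d(u,w)\rangle$.*

*Proof.* (a) By (1), the right side is the intersection of the distinct lines $\langle u_i,w_i\rangle$ and $\langle v_i,w_i\rangle$.

(b) All three directions lie in both planes $\langle u_i,v_i,w_i\rangle$, $i=0,1$. These planes are distinct, because neither contains $o$ whereas $\langle u_0,u_1\rangle$ does. So their intersection is at most a line. By (1), $d(u,v)\ne d(u,w)$, so these two points span the intersection. ∎

### Step 3. The group, and the proof of (i)

For a flat $F\supseteq o$, let $V_F$ be the set of vertices not lying in $F$. An *$F$-dilatation* is a permutation $g$ of $V_F$ such that

- $\langle F,gu\rangle=\langle F,u\rangle$ for all $u\in V_F$;
- $d(gu,gv)=d(u,v)$ whenever $u,v$ are independent over $F$.

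By the first condition, $g$ and $g^{-1}$ preserve independence over $F$. So the second condition makes sense, and the $F$-dilatations form a group $G_F$. For $F\subseteq F'$, restriction gives a homomorphism $G_F\to G_{F'}$. Define

$$G=\varinjlim_F G_F .$$

Thus $G$ is the group of *germs* of dilatations, where two dilatations have the same germ if they agree outside some flat. The group $\Gamma_B$ acts on $G$ by conjugation.

Let $g\in G_F$, and let $u,v$ be vertices independent over $F$. For every vertex $w$ outside $\langle F,u,v\rangle$, Lemma 2(a) applied to $gu,gv,gw$ gives

$$(gw)_i=\langle (gu)_i,d(u,w)\rangle\cap\langle (gv)_i,d(v,w)\rangle. \tag{2}$$

So the quadruple $(u,v,gu,gv)$ determines the germ of $g$. Such a quadruple is a list of eight points. Let $T$ be the set of $s\in M^8$ for which $(\langle s_1\rangle,\dots,\langle s_8\rangle)$ is such a list, for some $F,g,u,v$, and let $\pi(s)$ be the germ it determines. Then $T$ is $\Gamma_B$-invariant, and $\pi$ is equivariant and surjective.

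To prove (i), given $g\in G_F$, choose $u,v$ in $N$ independent over $F$. By (1), $gv$ lies in $\langle o,gu,d(u,v)\rangle\subseteq\langle N,gu\rangle$. So the resulting code has dimension at most 1 over $N$.

### Step 4. Existence of dilatations, and the proof of (ii)

Choose independent vertices $u,v$ in $N$, and points $p,q\subseteq N$ independent over $\langle o,u,v\rangle$. Put $e=d(u,v)$. By (1), the five points $o,e,u_0,p,q$ are independent. So by (H), some $\sigma\in\Gamma_{\langle o,e,p,q\rangle}$ moves $u_0$ out of $N$. Put

$$u'=\sigma u,\qquad v'=\sigma v,\qquad F=\langle o,u,v,u'\rangle .$$

Since $\sigma\in\Gamma_B$, the pairs $u',v'$ are independent vertices, and $d(u',v')=e$. By (1), $v'$ also lies in $F$. Since $u'$ is outside $N$, the points $p,q$ are independent over $F$. Conjugating $\sigma$ by elements of $\Gamma_F$ therefore gives:

**(∗)** For any points $p',q'$ independent over $F$, some $\tau\in\Gamma_{\langle o,e,p',q'\rangle}$ sends $(u,v)$ to $(u',v')$.

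**Claim.** *The following equations, for $w,w'\in V_F$, define an $F$-dilatation $g:w\mapsto w'$:*

$$d(u',w')=d(u,w),\qquad d(v',w')=d(v,w). \tag{3}$$

*Proof.* By Lemma 2(a), each $w$ has at most one solution $w'$.

Let $w,t$ be any vertices independent over $F$. By (1), the points $p'=d(u,w)$ and $q'=d(u,t)$ are independent over $F$. Take $\tau$ as in (∗). By Lemma 2(b), all six directions between $u,v,w,t$ lie in $\langle e,p',q'\rangle$, so $\tau$ fixes them. Hence $u',v',\tau w,\tau t$ are independent vertices with the same six directions as $u,v,w,t$.

In particular, $w'=\tau w$ satisfies (3), and (1) gives

$$\langle F,w'\rangle=\langle F,d(u,w)\rangle=\langle F,w\rangle.$$

So $g$ maps $V_F$ into $V_F$ and satisfies the first condition for a dilatation. By uniqueness, $gw=\tau w$ and likewise $gt=\tau t$. Therefore $d(gw,gt)=d(w,t)$, which is the second condition.

Finally, (∗) remains true when $(u,v)$ and $(u',v')$ are exchanged, by inverting $\tau$. So each $w'\in V_F$ satisfies (3) with exactly one $w\in V_F$, and $g$ is a permutation. ∎

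Suppose that the germ of $g$ had a code in $N^8$. By formula (2) for that code, $gw$ would lie in $N$ for every vertex $w$ in $N$ outside a sufficiently large flat. Choose such a $w$. By (1) and (3), $u'$ lies in

$$\langle o,gw,d(u,w)\rangle\subseteq N,$$

contrary to the choice of $u'$. This proves (ii), and Theorem B. ∎

## 3. Translation to quasiminimal classes

Let $\Gamma=\operatorname{Aut}(\mathbb M)$. The monster model carries a $\Gamma$-invariant infinite-dimensional pregeometry in which closures of finite sets are countable. As in [HK], *models* are its small infinite-dimensional closed subsets. Tuples are *conjugate over $C$* if they lie in the same $\Gamma_C$-orbit. The type of $\alpha$ over $N$ *splits* over a finite $C\subseteq N$ if two finite tuples from $N$ are conjugate over $C$ but not over $C\alpha$. Non-splitting persists when $C$ is enlarged inside $N$.

We use two basic published facts about a countable model $N_0$.

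**(F1)** The group $\Gamma_{N_0}$ is transitive on $\mathbb M\setminus N_0$. This is uniqueness of the generic type [BHHKK, axiom QM4 and Lemma 3.1], together with model-homogeneity of $\mathbb M$.

**(F2)** For every finite tuple $s$ from $\mathbb M$, there is a finite $C\subseteq N_0$ over which the type of $s$ over $N_0$ does not split [BHHKK, Proposition 4.2 and Lemma 3.1].

Fact (F1) implies (H). Given a flat $F$ and elements $p,q\notin F$, take $N_0=\operatorname{cl}(F\cup I)$, where $I$ is countably infinite and independent over $F\cup\{p,q\}$. Fact (F2) is needed only to identify $U$-rank with dimension.

Following [HK, Section 2.4], $\mathbb M^{eq}$ is obtained by adjoining quotients of powers of $\mathbb M$ by countably many $\Gamma$-invariant equivalence relations, chosen to include those the argument needs. We need just one. For a model $N$, the set $N^{eq}$ consists of the classes of tuples from $N$.

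For models $N\subseteq N'$, write $\alpha\downarrow_N N'$ if there is a finite $C\subseteq N$ over which the type of $\alpha$ over $N'$ does not split. The $U$-rank is defined as follows.

- $U(\alpha/N)\ge0$ always.
- $U(\alpha/N)\ge n+1$ if some model $N'\supseteq N$ satisfies $\alpha\not\downarrow_N N'$ and $U(\alpha/N')\ge n$.
- For finite $A$, $U(\alpha/A)$ is the maximum of $U(\alpha/N)$ over models $N\supseteq A$.

In $\mathbb M^{eq}$, one uses $N^{eq}$ and $N'^{eq}$ in these definitions. The next lemma is routine, and we prove it to avoid any dependence on the calculus of [HK]. The proof applies equally when ranks are computed in $(\mathbb M^{eq})^{eq}$.

**Lemma 3.** *Let $N$ be a model, $s$ a finite tuple from $\mathbb M$, and $\alpha$ an imaginary represented by $s$. Then:*

*(a) $U(\alpha/N)\le U(s/N)=\dim(s/N)$;*

*(b) if $\alpha\notin N^{eq}$, then $U(\alpha/N)\ge1$.*

*Proof.* We begin with an observation valid for any model $N$. Let $C\subseteq D$ be finite subsets of $\mathbb M$ with $C\subseteq N$, and let $r$ be a tuple with $\dim(r/D)=\dim(r/C)$. Then $r$ has a conjugate over $D$ in $N$: use (H) to move a basis of $r$ over $C$ into $N$ while fixing $D$. Taking $D=C$ and using representatives, every real or imaginary tuple has a conjugate in $N^{eq}$ over any finite subset of $N^{eq}$.

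(b) Choose a model $N'\supseteq N$ containing $s$. For any finite $C\subseteq N^{eq}$, the element $\alpha$ and a conjugate of it over $C$ in $N^{eq}$ witness splitting over $C$.

(a) Clearly $s\downarrow_N N'$ implies $\alpha\downarrow_N N'$, which gives the inequality by induction. The equality follows by induction once we show that

$$s\downarrow_N N'\iff\dim(s/N)=\dim(s/N').$$

Suppose the dimensions differ. Take $r$ in $N'$ with $\dim(s/r)<\dim(s/N)$. Over any finite $C\subseteq N^{eq}$, it has a conjugate $r'$ in $N$. Since $\dim(s/r')\ge\dim(s/N)$, the tuples $r,r'$ witness splitting over $C$.

Suppose the dimensions agree. Take a countable model $N_0\subseteq N$ with $\dim(s/N_0)=\dim(s/N)$. Take $C\subseteq N_0$ as in (F2), enlarged so that $\dim(s/C)=\dim(s/N')$. Let $r,r'$ be tuples from $N'$ that are conjugate over $C$. Then $\dim(rr'/Cs)=\dim(rr'/C)$, so we can move $rr'$ into $N_0$ while fixing $Cs$. By the choice of $C$, the tuples $r,r'$ are conjugate over $Cs$.

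The same follows for tuples $\eta,\eta'$ from $N'^{eq}$ that are conjugate over $C$, because they have representatives in $N'$ conjugate over $C$. To find these, take any representatives $r,r'$ in $N'$ and $\gamma\in\Gamma_C$ with $\gamma\eta=\eta'$. Then move $\gamma r$ into $N'$ while fixing $Cr'$. ∎

**Proof of Theorem A.** By Lemma 3(a), the $U$-rank of a real tuple over $A$ is its dimension over $A$. Replacing each of the six tuples by one of its coordinates outside $\operatorname{cl}(A)$ thus gives a quadrangle. Let $B,G,T,\pi$ be given by Theorem B, and let $\beta$ enumerate $B$.

Define a $\Gamma$-invariant relation $E$ on $\mathbb M^{|\beta|+8}$. Two tuples are related if they are equal, or if they have the form $\gamma(\beta,s)$ and $\gamma(\beta,s')$ with $\gamma\in\Gamma$, $s,s'\in T$ and $\pi(s)=\pi(s')$. Two automorphisms that agree on $\beta$ differ by an element of $\Gamma_B$, which permutes the fibres of $\pi$. Hence $E$ is an equivalence relation, and for each $g\in G$ the set $\{\beta\}\times\pi^{-1}(g)$ is an $E$-class.

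Identify $g$ with this class. This embeds $G$ in $\mathbb M^{eq}$, equivariantly for $\Gamma_B$. So $G$ and its multiplication are Galois definable over $B$.

Let $N\supseteq B$ be any model. By (i) and Lemma 3(a), $U(g/N)\le1$ for all $g\in G$. By (ii), some $g\in G$ lies outside $N^{eq}$, and then $U(g/N)=1$ by Lemma 3(b). So the maximal $U$-rank of an element of $G$ is 1 over every finite set containing $B$, and in particular over the original set $Aabc$. ∎
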